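\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\V}{\mathcal V}
\newcommand{\vt}{\mathtt t}
\newcommand{\vc}{\mathtt c}
\newcommand{\vin}{\mathtt{in}}
\newcommand{\vout}{\mathtt{out}}
\newcommand{\pr}[1]{{\downarrow_{#1}}}

\begin{document}

\title{A Short Soundness Proof for\\ Information Flow Guided Synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Information flow guided synthesis, due to Finkbeiner, Metzger, and Moses, builds a distributed system from two separately synthesized \emph{hyper implementations}. These may read hidden inputs, as well as an auxiliary signal announcing that the required information has arrived. The main result of the method is that locally correct hyper implementations can be turned into a correct implementation. We give a short, direct proof. Each process runs its hyper implementation on a \emph{stand-in} for the true history, copied from any trace of its partner that fits its observations and raises the signal. One comparison of two traces shows that the output is unaffected. We also show that the original statement needs a correction: the signal can act as a covert channel, and the originally proposed strategies can then violate the specification. Our strategies are correct without any additional hypothesis. When the signals reveal nothing beyond the local inputs, they reproduce the composition of the hyper implementations exactly.
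\end{abstract}

\section{Introduction}

\emph{Distributed synthesis} asks for one strategy per process, each reading only local inputs, such that the strategies together meet a specification~\cite{PR90}. A compositional method constructs the processes separately, and so needs a contract between them. In \emph{information flow guided synthesis}~\cite{FMM22}, the contract says which environment behaviors a process must be able to tell apart. How the difference is communicated is left to the sender.

Since the receiver does not yet know the encoding, it is synthesized as a \emph{hyper implementation}, which reads all environment variables and an auxiliary signal from the sender. A \emph{locality condition} limits its use of this extra access. The method rests on the claim that the extra access can be removed afterwards. This is the main result of~\cite{FMM22}, and it has two parts:\footnote{All numbers and all remarks about the text of~\cite{FMM22} refer to the full version, arXiv:2205.12085.}
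\begin{itemize}
\item \emph{Decomposition} (Theorem~7): certain local strategies reproduce the composition of the two hyper implementations.
\item \emph{Soundness} (Corollary~1): if the hyper implementations are locally correct, the local strategies satisfy the specification.
\end{itemize}
The original proof composes the hyper implementations and forms the knowledge sets of the composed system. It argues that outputs are constant on each knowledge set, selects representatives by an order, and concludes by an induction over histories.

In this paper, we define the local strategies directly from the two hyper implementations, without analyzing the knowledge of the composed system. The point is that a process need not know that its signal has been raised. It is enough that its partner \emph{could} have raised it. Section~\ref{sec:bit} illustrates the idea. Our results are the following:
\begin{itemize}
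\item We show that the two statements above \emph{cannot be proved verbatim}: both fail on a small example in which the signal leaks an input (Section~\ref{sec:comp}).
\item We prove decomposition in a few lines under the missing hypothesis, namely that the signals are determined by the local inputs (Section~\ref{sec:comp}).
\item We prove soundness \emph{without} this or any other additional hypothesis, for the stand-in strategies (Section~\ref{sec:local}). This is our main theorem. Its proof uses only the definitions, and also yields decomposition when the signals leak nothing.
\end{itemize}
For completeness, Section~\ref{sec:nec} derives both necessity theorems of~\cite{FMM22} from a single observation.

\section{The Bit Transmission Problem}\label{sec:bit}

We borrow the running example of~\cite{FMM22}. Process $a$ reads the environment variable $\vin$ and writes $\vc$. Process $b$ reads only $\vc$ and writes $\vout$. The specifications are $\varphi_a=\mathit{true}$ and $\varphi_b=(\vin\leftrightarrow\Diamond\vout)$.

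The hyper implementation $h_a$ sets $\vc$ at position $0$. If $\vin$ is initially true, then from position $1$ on it clears $\vc$ and raises the signal $\vt_b$. Otherwise it keeps $\vc$ set and never signals. The hyper implementation $h_b$ sets $\vout$ at position $n$ iff $\vin$ was initially true and $\vt_b$ occurred before $n$.

The real process $b$ has neither $\vin$ nor $\vt_b$, so we let it make them up. Having seen $\vc$ and then $\neg\vc$, it finds a trace of $h_a$ that has these channel values and raises $\vt_b$. It copies $\vin$ from that trace, supplies the signal itself, and asks $h_b$ for the output.

Here the copied bit is the true one. In general, the copied values may be wrong, and the real sender may not have signaled at all. Neither matters. A sender signals on a trace only after separating it from all traces from which it must be distinguished. The true trace has not been separated from the copied one, so it is not among them, and locality forces the same output on both.

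\section{Preliminaries}

\paragraph{Architectures.}
A finite set $\V$ of boolean variables is partitioned into the outputs $O_e$ of the environment and the outputs $O_p,O_q$ of two processes. The processes read $I_p\subseteq O_e\cup O_q$ and $I_q\subseteq O_e\cup O_p$. The variables in $O_e\setminus I_p$ are \emph{hidden} from $p$. Every definition given for $p$ applies to $q$ with the roles exchanged.

\paragraph{Traces.}
A trace over $V$ is a sequence $\pi=\pi[0]\pi[1]\ldots\in(2^V)^\omega$. We write $\pi[{<}n]$ for its prefix of length $n$, $\pi\pr{W}$ for its projection to $W$, and $\sqcup$ for the positionwise union of traces. We abbreviate $\pi\pr{O_e}$ by $\pi_e$. For $n\le\infty$, the notation $\pi\equiv^n_W\pi'$ means that $\pi$ and $\pi'$ agree on $W$ at all positions before $n$.

\paragraph{Implementations.}
An implementation is a pair $(s_p,s_q)$ of strategies $s_j:(2^{I_j})^*\to 2^{O_j}$. Its trace on $\alpha\in(2^{O_e})^\omega$ is the unique solution $\pi$ of the recursion
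\begin{equation}\label{eq:run}
\pi[n]=\alpha[n]\;\cup\; s_p(\pi[{<}n]\pr{I_p})\;\cup\; s_q(\pi[{<}n]\pr{I_q})\qquad(n\in\mathbb N).
\end{equation}

\paragraph{Specifications.}
A specification has the form $\varphi_p\wedge\varphi_q$, where $\varphi_j$ is an LTL formula over $O_e\cup O_j$. An implementation satisfies it if all its traces do. A finite word is \emph{bad} for $\varphi_p$ if none of its infinite extensions satisfies $\varphi_p$. Conditions on pairs of traces are hyperproperties~\cite{CS10}; a set of traces satisfies one if all its ordered pairs do.

\section{Necessary Information Flow}\label{sec:nec}

We first recall from~\cite{FMM22} which environment traces a process has to tell apart.

\begin{definition}[Distinguishability]
Let $\alpha,\alpha'$ range over $(2^{O_e})^\omega$ and $o$ over $(2^{O_p})^\omega$.
\begin{itemize}
\item $(\alpha,\alpha')\in\Delta_p$ if there is no $o$ such that both $\alpha\sqcup o$ and $\alpha'\sqcup o$ satisfy $\varphi_p$.
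\item $(\alpha,\alpha')\in\Lambda_p$ if $\alpha'\sqcup o$ has a bad prefix whenever $\alpha\sqcup o\vDash\varphi_p$. We then call $\alpha$ a \emph{left trace} of $\Lambda_p$.
\item $\Lambda_p$ is \emph{uniform} if, whenever $\alpha\sqcup o\vDash\varphi_p$, there is an $n\in\mathbb N$ such that $(\alpha'\sqcup o)[{<}n]$ is bad for all $\alpha'$ with $(\alpha,\alpha')\in\Lambda_p$.
\end{itemize}
\end{definition}

In the example, $(\alpha,\alpha')\in\Lambda_b$ iff $\vin$ is initially true on $\alpha$ and initially false on $\alpha'$, and $\Lambda_a$ is empty.

\begin{definition}[Information flow assumptions]
A set of traces satisfies $\psi_p$ if any two of its traces with $(\pi_e,\pi'_e)\in\Delta_p$ differ on $I_p$. It satisfies $\chi_p$ if, for some function $t:(2^{O_e})^\omega\to\mathbb N$, any two of its traces with $(\pi_e,\pi'_e)\in\Lambda_p$ differ on $I_p$ at a position at most $t(\pi_e)$.
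\end{definition}

The next theorem combines Theorems~1 and~2 of~\cite{FMM22}. The proof merges the two arguments given there and is not needed later.

\begin{theorem}[Necessity]
An implementation that satisfies $\varphi_p$ satisfies $\psi_p$. If $\Lambda_p$ is uniform, it also satisfies $\chi_p$.
\end{theorem}
\begin{proof}
Let $\pi,\pi'$ be traces of the implementation, and let $o=\pi\pr{O_p}$. If $\pi\equiv^n_{I_p}\pi'$, then $\pi'_e\sqcup o$ agrees before $n$ with $\pi'\pr{O_e\cup O_p}$, which satisfies $\varphi_p$. For $n=\infty$, this gives $(\pi_e,\pi'_e)\notin\Delta_p$. For the $n$ that uniformity assigns to $(\pi_e,o)$, it gives $(\pi_e,\pi'_e)\notin\Lambda_p$. As $\pi_e$ determines $o$, this $n$ can serve as $t(\pi_e)$. \qed
\end{proof}

\section{Compositional Synthesis}

\subsection{Hyper Implementations}

Following~\cite[Section~5.3]{FMM22}, the time bound in $\chi_p$ is represented by a fresh variable $\vt_p$, the \emph{signal}, which $q$ writes and $p$ reads. Let $X_p=O_e\cup I_p\cup\{\vt_p\}$.

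\begin{definition}[Hyper implementation]
A \emph{hyper implementation} of $p$ is a function $h_p:(2^{X_p})^*\to 2^{O_p\cup\{\vt_q\}}$. Every input sequence $\xi\in(2^{X_p})^\omega$ \emph{drives} a trace $\pi$ of $h_p$, given by $\pi[n]=\xi[n]\cup h_p(\xi[{<}n])$.
\end{definition}

The following conditions restate, position by position, the two conditions of Section~5.3 and Definition~7 of~\cite{FMM22}.

\begin{definition}[Information flow and locality]
A set $T$ of traces satisfies the \emph{signaled information flow assumption} $\chi_p^{\vt}$ if, for all $\pi,\pi'\in T$ with $(\pi_e,\pi'_e)\in\Lambda_p$,
\begin{description}
\item[(F1)] $\vt_p$ occurs on $\pi$, and
\item[(F2)] if $\vt_p\in\pi[m]$, then $\pi$ and $\pi'$ differ on $I_p$ at a position at most $m$.
\end{description}
It satisfies the \emph{locality condition} $\eta_p$ if, for all $\pi,\pi'\in T$ and $n\in\mathbb N$ with $\pi\equiv^n_{I_p}\pi'$, we have $\pi[n]\cap O_p=\pi'[n]\cap O_p$ in each of these cases:
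\begin{description}
\item[(L1)] $(\pi_e,\pi'_e)\in\Lambda_p$ and $\vt_p$ does not occur on $\pi$ before $n$;
\item[(L2)] $(\pi_e,\pi'_e)\notin\Lambda_p$ and $\pi\equiv^n_{\{\vt_p\}}\pi'$.
\end{description}
\end{definition}

\begin{definition}[Local correctness]\label{def:correct}
A trace $\pi$ of $h_p$ is \emph{exempt} if $\pi_e$ is a left trace of $\Lambda_p$ and $\vt_p$ never occurs on $\pi$. We call $h_p$ \emph{locally correct} if its set of traces satisfies $\eta_p$ and $\chi_q^{\vt}$, and each trace that is not exempt satisfies $\varphi_p$.
\end{definition}

The exemption lets $p$ wait for a signal that it has been promised, as $h_b$ does. Definition~8 of~\cite{FMM22} leaves it implicit. It only weakens the hypothesis, so our results also hold if $\varphi_p$ is required on all traces.

\subsection{Composition of Hyper Implementations}\label{sec:comp}

\begin{definition}[Composition]
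The \emph{run} of $h_p\|h_q$ on $\alpha\in(2^{O_e})^\omega$ is the trace $\rho$ over $\V\cup\{\vt_p,\vt_q\}$ with\footnote{The formula in Definition~9 of~\cite{FMM22} passes only the part $\alpha[n]\cap I_p$ of $\alpha[n]$ to $h_p$. We pass all of $\alpha[n]$, as the type of $h_p$ indicates; otherwise $h_b$ would never see $\vin$. The hyper implementations in Proposition~\ref{prop:cex} ignore hidden variables, so their composition is the same either way.}
\begin{equation}\label{eq:hyper}
\rho[n]=\alpha[n]\;\cup\;h_p(\rho[{<}n]\pr{X_p})\;\cup\;h_q(\rho[{<}n]\pr{X_q})\qquad(n\in\mathbb N).
\end{equation}
An implementation \emph{reproduces} $h_p\|h_q$ if its trace on every $\alpha$ is $\rho\pr{\V}$.
\end{definition}

Theorem~7 of~\cite{FMM22} asserts that $h_p\|h_q$ is reproduced by the following \emph{representative strategies}. On a local history $v\in(2^{I_p})^*$, process $p$ selects, by an arbitrary order, a run prefix that projects to $v$, and copies the output that follows it. If there is no such prefix, it outputs $\emptyset$. The assertion needs one more hypothesis.

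\begin{definition}[Visible signal]
The signal $\vt_p$ is \emph{visible} in a set of traces if any two of them that agree on $I_p$ at positions $0,\dots,m$ agree on $\vt_p$ at position $m$.
\end{definition}

\begin{theorem}[Decomposition]\label{thm:dec}
Suppose that, for $j\in\{p,q\}$, the set of runs of $h_p\|h_q$ satisfies $\eta_j$ and $\chi_j^{\vt}$, and that $\vt_j$ is visible in it. Then the representative strategies reproduce $h_p\|h_q$.
\end{theorem}
\begin{proof}
Let $\rho,\rho'$ be runs with $\rho\equiv^n_{I_p}\rho'$. If $(\rho_e,\rho'_e)\in\Lambda_p$, then by (F2) the signal $\vt_p$ does not occur on $\rho$ before $n$, and (L1) applies. Otherwise (L2) applies, by visibility. So $\rho[n]\cap O_p=\rho'[n]\cap O_p$, and the choice of representative is irrelevant. The same holds for $q$. Hence $\rho\pr{\V}$ solves~\eqref{eq:run}. \qed
\end{proof}

Every run projects to a trace of $h_p$ and to a trace of $h_q$, so local correctness supplies all hypotheses except visibility. The theorem applies to the bit transmission example, where $\vt_b$ equals $\neg\vc$ and $\vt_a$ is never raised.

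The first case of the proof is the argument for Lemma~1 of~\cite{FMM22}. The second case is missing there. For pairs outside $\Lambda_p$, locality lets $p$ react to a difference in $\vt_p$, while the information flow assumption promises no difference in $I_p$. This gap cannot be closed.

\begin{proposition}\label{prop:cex}
There are locally correct hyper implementations, satisfying their local specifications on all traces, whose composition is reproduced by no implementation. Moreover, their representative strategies violate the specification, whichever order is used.
\end{proposition}
\begin{proof}
Use the architecture of Section~\ref{sec:bit}. Let $\varphi_a=\mathit{true}$, and let $\varphi_b$ say that $\vout$ has the same value at positions $2$ and $3$. Both are satisfiable and do not mention $\vin$, so $\Lambda_a=\Lambda_b=\emptyset$ and the information flow assumptions are vacuous.

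Let $x$ be the initial value of $\vin$. Let $h_a$ give the value $x$ to $\vt_b$ at position $1$ and to $\vc$ at position $2$. Let $h_b$ set $\vout$ at positions $2$ and $3$ iff $\vt_b$ was false at position $1$. All other outputs are false. Then $\vc$ depends only on earlier values of $\vin$, and $\vout$ only on earlier values of $\vt_b$, so locality holds. The local specifications hold on all traces.

In the composition, $\vout$ has the value $\neg x$ at position $2$. But $\vc$ is false at positions $0$ and $1$ for both values of $x$, so no strategy for $b$ reproduces this.

The representative strategy of $a$ reproduces $\vc$, since nothing is hidden from $a$. That of $b$ outputs some constant $y$ at position $2$. At position $3$ it has read $x$ from $\vc$ and outputs $\neg x$. For $x=y$, this violates $\varphi_b$. \qed
\end{proof}

\subsection{Local Strategies from Stand-ins}\label{sec:local}

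We now obtain correct local strategies from local correctness alone. Note that a trace of $h_q$ assigns values to all of $O_e\cup O_q$, and hence to $I_p$.

\begin{definition}[Stand-in strategies]\label{def:standin}
Let $v\in(2^{I_p})^*$ and $m<|v|$. A \emph{witness for $v$ at $m$} is a trace $\sigma$ of $h_q$ that has $\vt_p\in\sigma[m]$ and agrees with $v$ on $I_p$ at positions $0,\dots,m$. The \emph{stand-in} $\hat v\in(2^{X_p})^{|v|}$ extends $v$ as follows:
\begin{itemize}
\item $\vt_p$ is true exactly at the positions at which $v$ has a witness;
\item the hidden variables are copied from one arbitrarily fixed witness for $v$, and are false if $v$ has no witness at any position.
\end{itemize}
The \emph{stand-in strategy} of $p$ is $s_p(v)=h_p(\hat v)\cap O_p$.
\end{definition}

\begin{theorem}[Soundness]\label{thm:main}
If $h_p$ and $h_q$ are locally correct, then the stand-in strategies $(s_p,s_q)$ satisfy $\varphi_p\wedge\varphi_q$. If, in addition, $\vt_p$ is visible in the traces of $h_q$ and $\vt_q$ in those of $h_p$, then $(s_p,s_q)$ reproduces $h_p\|h_q$.
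\end{theorem}
\begin{proof}
Fix $\alpha\in(2^{O_e})^\omega$. Build $\rho$ as in~\eqref{eq:hyper}, with one change: after setting the variables of $\V$ at position $m$, put $\vt_j$ into $\rho[m]$ iff $\rho[{<}m{+}1]\pr{I_j}$ has a witness at $m$, for $j\in\{p,q\}$. Let $\pi$ be the trace of $h_p$ driven by $\rho\pr{X_p}$, and $\tau$ the trace of $h_q$ driven by $\rho\pr{X_q}$. Then $\pi$ agrees with $\rho$ on $X_p\cup O_p$, and $\tau$ agrees with $\rho$ on $O_e\cup O_q\supseteq I_p$.

\smallskip\noindent\emph{Step 1: $\rho$ satisfies $\varphi_p$.}
If $\alpha$ is a left trace of $\Lambda_p$, then $\vt_p$ occurs on $\tau$ by (F1). So $\tau$ is itself a witness, and $\vt_p$ occurs on $\rho$ and on $\pi$. Thus $\pi$ is not exempt, and $\pi$ and $\rho$ satisfy $\varphi_p$.

\smallskip\noindent\emph{Step 2: $s_p$ produces the outputs of $\rho$.}
Let $v=\rho[{<}n]\pr{I_p}$, and let $\hat\pi$ be a trace of $h_p$ whose inputs begin with $\hat v$. By construction, $\hat\pi$ and $\pi$ agree on $I_p\cup\{\vt_p\}$ before $n$. We show that locality applies to $(\hat\pi,\pi)$ at $n$.

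If $v$ has no witness, then $\vt_p$ does not occur on $\hat\pi$ before $n$, so (L1) or (L2) applies. Otherwise, let $\sigma$ be the fixed witness, at position $m<n$. Up to $m$, the traces $\sigma_e$ and $\hat\pi_e$ coincide: the hidden variables were copied, and the others are given by $v$. Changing the inputs of $\sigma$ after $m$ leaves positions $0,\dots,m$ intact, so we may assume $\sigma_e=\hat\pi_e$. Now $\sigma$ raises $\vt_p$ at $m$ and agrees with $\tau$ on $I_p$ up to $m$. By (F2), $(\hat\pi_e,\alpha)=(\sigma_e,\tau_e)\notin\Lambda_p$, so (L2) applies. In both cases,
\[
s_p(v)=\hat\pi[n]\cap O_p=\pi[n]\cap O_p=\rho[n]\cap O_p .
\]

Both steps also hold for $q$. Hence $\rho\pr{\V}$ solves~\eqref{eq:run} and satisfies $\varphi_p\wedge\varphi_q$.

Finally, if $\vt_p$ is visible in the traces of $h_q$, then $\rho[{<}m{+}1]\pr{I_p}$ has a witness at $m$ iff $\vt_p\in\tau[m]$. If both signals are visible, $\rho$ is therefore the run of $h_p\|h_q$. \qed
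\end{proof}

In Proposition~\ref{prop:cex}, the local history $\emptyset\,\emptyset$ of $b$ has a witness at position $1$ for both values of $x$. The stand-in therefore always contains the signal, $\vout$ stays false, and $\varphi_b$ holds.

\begin{remark}
The proof needs less than full locality. Once $\vt_p$ has occurred, it uses only (L2), and only for pairs whose first environment trace is one on which $h_q$ can signal. This matters for the example of Section~\ref{sec:bit}. Its $h_b$, taken from~\cite{FMM22}, violates (L2) on some pairs in which $\vin$ is initially false on the first trace and true on the second. Since $h_a$ signals only if $\vin$ is initially true, the proof never uses (L2) for such a pair after the signal. It thus covers the example as well.
\end{remark}

\section{Related Work}

The framework, the running example, and the conditions $\psi_p$, $\chi_p$, and $\eta_p$ are due to Finkbeiner, Metzger, and Moses~\cite{FMM22}. Their proof is the closest to ours, and the only earlier proof of the result that we have examined. They later treated safety specifications with unbounded communication, using a different distinguishability relation on finite prefixes~\cite{FMM24}. Metzger's dissertation~\cite{Met25} also develops information flow guided synthesis; we have not checked its formulation against Proposition~\ref{prop:cex}.

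Several ingredients are standard. That a strategy which is constant on indistinguishable histories can be played from observations alone is the basis of uniform strategies~\cite{MP12}. Our visible signals correspond to the information-consistent signals of Berwanger, Mathew, and van den Bogaard~\cite{BMB15}. Tracking the histories compatible with an observation goes back at least to Reif~\cite{Rei84}, and the existence of a witness is an instance of epistemic possibility~\cite{FHMV95}. The necessity argument is in the spirit of the knowledge of preconditions principle~\cite{Mos16}. What we add is the counterexample, and the observation that (F2) and (L2) allow a merely possible signal, together with the inputs of its witness, to replace the real ones.

\section{Conclusion}

Locally correct hyper implementations always yield a correct distributed implementation, and the reason is a single comparison between the true history and a stand-in. Exact reproduction of their composition is a stronger demand. It fails in general and holds when the signals are visible. Visibility in the traces of the sender is a condition on pairs of traces of one process, so it can be added to the local synthesis problems without losing compositionality.

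The proof of Theorem~\ref{thm:main} uses neither the definition of $\Lambda_p$ nor the fact that the specifications are written in LTL. It remains valid for arbitrary trace properties and arbitrary binary relations on environment traces, and so applies unchanged to other choices of the distinguishability relation.

\end{document}
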